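# Nonlinear stability of de Sitter states and a cosmic no-hair theorem in general $f(Q,T)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the late time attractors of $f(Q,T)$ gravity in the coincident gauge without choosing the function $f$. The flat FLRW space-time is embedded in a family of Bianchi I, II, VI$_0$ and VII$_0$ space-times, so that shear and spatial curvature are treated nonlinearly. For any barotropic fluid, we obtain a necessary and sufficient condition for the stability of every regular de Sitter state, with the eigenvalue in closed form. For dust and radiation, a vacuum de Sitter state with attractive gravity is stable under every law of energy exchange if $f_T/8\pi>-2/3$, and this threshold is sharp. Three inequalities on $f$ and its first derivatives extend the result to arbitrarily large initial data, with the optimal decay rate $a^{-2}$. As applications, $f=\alpha Q^m+\beta T$ generically has no de Sitter state, $f=\alpha Q+\beta T^2$ has one only for repulsive gravity, and an explicit family without a cosmological constant has a global de Sitter attractor.

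**Keywords:** Symmetric teleparallel gravity, Dynamical system analysis, Cosmic no-hair theorem.

## I. Introduction

Supernova observations show that the expansion of the Universe is accelerating [1], and this has led to many extensions of general relativity (GR). One group of extensions starts from the symmetric teleparallel formulation of Nester and Yo [2], where nonmetricity replaces curvature. Beltrán Jiménez et al. [3] developed it into $f(Q)$ gravity. Xu et al. [4] added a dependence on the trace $T$ of the energy momentum tensor.

The stability of accelerating $f(Q,T)$ cosmologies has been studied one function at a time. Pati et al. [5] considered $\alpha Q^m+\beta T$ and $\alpha Q+\beta T^2$ with dust and radiation, and reported stable de Sitter points. Loo et al. [6] gave the covariant field equations, corrected the energy balance and analysed three dust models. Narawade et al. [7] examined a further model. Koussour et al. [8] have recently solved $\alpha Q^n+\beta T+\gamma$ for dust and compared it with data. All these works use the flat FLRW metric, and their stability tests are linear.

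Model independent results are available when the trace coupling is absent. Hohmann et al. and Awad et al. [9] treated general torsion models, the latter through a one-dimensional phase portrait. Böhmer et al. [10] found stable de Sitter points for general $f(Q)$ with two fluids. Chakraborty [11] has given a unified formulation of isotropic $f(Q)$ cosmology, and Murtaza et al. [12] a generic one for Bianchi I. In GR, Wald [13] proved that expanding Bianchi models other than type IX approach de Sitter space when $\Lambda>0$.

Here we solve the stability problem of Ref. [5] for arbitrary $f(Q,T)$, including couplings with $f_{QT}\neq0$. The treatment is nonlinear and includes shear and spatial curvature. To our knowledge, neither a general stability criterion nor a no-hair theorem has been given for this theory. The flat FLRW equation for $f_QH$ is already in Refs. [4, 5], and our use of a monotone expansion variable follows the idea of Wald.

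The field equations are derived in Sec. II. Section III introduces the dynamical parameters and the energy conditions. Section IV contains the three stability theorems, and Sec. V applies them to particular forms of $f$. The results and their limits are discussed in Sec. VI.

## II. Overview of $f(Q,T)$ gravity and the field equations

We set $8\pi G=1$ and use the action [4]
$$
S=\int\left[\tfrac12 f(Q,T)+\mathcal L_m\right]\sqrt{-g}\,d^4x .
$$
The function $f$ is smooth, and GR corresponds to $f=-Q$. As in Refs. [4–6], matter is a perfect fluid with $\mathcal L_m=p$ and no hypermomentum. We write
$$
F=f_Q,\quad \kappa=f_T,\quad T=3p-\rho,\quad W=(1+\kappa)(\rho+p),\quad L=p+\tfrac12f .
$$
Thus $\kappa$ is $f_T/8\pi$ in the units of Ref. [5]. Gravity is attractive for $F<0$, and we assume $F\ne0$ throughout.

In the coincident gauge the affine connection vanishes. With $\Gamma$ denoting the Christoffel symbols,
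$$
Q=-g^{\mu\nu}\left(\Gamma^\alpha_{\beta\mu}\Gamma^\beta_{\nu\alpha}-\Gamma^\alpha_{\beta\alpha}\Gamma^\beta_{\mu\nu}\right),\qquad
4P^\lambda{}_{\mu\nu}=2\Gamma^\lambda_{\mu\nu}+(Q^\lambda-\tilde Q^\lambda)g_{\mu\nu}-\delta^\lambda_{(\mu}Q_{\nu)},\tag{1}
$$
where $Q_\lambda=\partial_\lambda\ln|g|$ and $\tilde Q_\lambda=g^{\mu\nu}\partial_\mu g_{\nu\lambda}$. The metric equation is Eq. (14) of Ref. [6], whose $Q$ has the opposite sign to ours:
$$
-FG_{\mu\nu}-2(\partial_\lambda F)P^\lambda{}_{\mu\nu}=Wu_\mu u_\nu+\left(L-\tfrac12QF\right)g_{\mu\nu}.\tag{2}
$$
Once Eq. (2) holds, the connection equation is equivalent to the balance law (Sec. IV of Ref. [6])
$$
\nabla^\mu(Wu_\mu u_\nu)+\partial_\nu p+\tfrac12\kappa\,\partial_\nu T=0,\tag{3}
$$
with the Levi-Civita derivative.

We consider a comoving fluid in the space-times
$$
ds^2=-dt^2+h_{ab}(t)\,\omega^a\omega^b,\qquad
\begin{pmatrix}\omega^1\\ \omega^2\end{pmatrix}=e^{-zB}\begin{pmatrix}dx\\ dy\end{pmatrix},\qquad \omega^3=dz .\tag{4}
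$$
Here $B$ is a constant traceless $2\times2$ matrix, and $h_{ab}$ need not be diagonal.

The Bianchi type is I for $B=0$, II for nonzero nilpotent $B$, VI$_0$ for $\det B<0$, and VII$_0$ for $\det B>0$. The last type contains circularly polarised gravitational waves of any wavelength [14]. The symmetry group acts affinely on $(x,y,z)$, so it preserves the vanishing connection.

Define $a^6=\det h$, $H=\dot a/a$, the shear $\sigma_{ab}=\frac12\dot h_{ab}-Hh_{ab}$ and $\sigma^2=\sigma_{ab}\sigma^{ab}$. Let $s_{ab}$ be the trace-free spatial Ricci tensor, and put $r=-{}^{(3)}R$. An invariant metric on a solvable group is flat or has negative scalar curvature [15], so $r\geq0$.

The determinant of the metric (4) depends only on $t$. Direct substitution then gives
$$
Q=6H^2-\sigma^2-g^{ij}\Gamma^l_{mi}\Gamma^m_{jl},\qquad {}^{(3)}R=g^{ij}\Gamma^l_{mi}\Gamma^m_{jl}-\partial_i\partial_jg^{ij},
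$$
with all indices spatial. Moreover $\partial_i\partial_jg^{ij}=\partial_z^2h^{33}=0$. Hence
$$
Q=6H^2-\sigma^2+r.\tag{5}
$$

Equation (1) also gives $P^0{}_{00}=P^0{}_{0i}=0$ and $P^0{}_{ij}=\frac12\sigma_{ij}-Hg_{ij}$. The Einstein tensor has
$$
G_{00}=\tfrac12(6H^2-\sigma^2-r),\qquad
G^a{}_b=-\left(2\dot H+3H^2+\tfrac12\sigma^2-\tfrac16r\right)\delta^a_b+\dot\sigma^a{}_b+3H\sigma^a{}_b+s^a{}_b .
$$
With $\chi=FH$, Eq. (2) becomes
$$
F(6H^2-\sigma^2)=L-W,\tag{6}
$$
$$
2\dot\chi=W-F\sigma^2-\tfrac13Fr,\tag{7}
$$
$$
\frac{d}{dt}\left(a^3F\sigma^a{}_b\right)=-a^3Fs^a{}_b,\tag{8}
$$
together with the momentum constraint $D^b\sigma_{ab}=0$.

In terms of the structure constants, this constraint reads $\sigma^b{}_cC^c{}_{ba}=0$. Equation (8) preserves it, because $s_{ab}$ is divergence free. Invariant vector fields on these groups have zero divergence, so the variation of the scalar curvature gives
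$$
\dot r=-2Hr+2\sigma^{ab}s_{ab}.\tag{9}
$$

## III. Dynamical parameters and energy conditions

We introduce two functions of $(Q,\rho,p)$,
$$
\mathcal R=Q-\frac{L-W}{F},\qquad \Psi=F(L-W).
$$
Equations (5) and (6) are equivalent to
$$
\mathcal R=r,\qquad \Psi=6\chi^2-F^2\sigma^2.\tag{10}
$$
Since $dL=dp+\frac12F\,dQ+\frac12\kappa\,dT$, these functions satisfy the identity
$$
d\Psi-F^2d\mathcal R=-2F\left(dW-dp-\tfrac12\kappa\,dT\right).\tag{11}
$$

Equations (7) and (8) give
$$
\frac{d}{dt}(6\chi^2)=H\left(6FW-6F^2\sigma^2-2F^2r\right),\qquad
\frac{d}{dt}(F^2\sigma^2)=-6HF^2\sigma^2-2F^2\sigma^{ab}s_{ab}.\tag{12}
$$
Subtracting and using Eq. (9), we find
$$
\dot\Psi-F^2\dot r=6HFW.\tag{13}
$$
By Eq. (11), this is the same as
$$
\dot W+3HW=\dot p+\tfrac12\kappa\dot T,\tag{14}
$$
which is the time component of Eq. (3). The spatial components vanish identically. The connection equation therefore imposes no further restriction on the family (4).

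Equation (14) is the only balance law. Separate conservation of dust and radiation, assumed in Ref. [5], overdetermines the system in general. We use two descriptions of matter instead, and each includes any solution with separately conserved fluids.

**Barotropic fluid.** Here $p=p(\rho)$, with $p(0)=0$ and $\rho+p>0$ for $\rho>0$. An example is dust and radiation with $\rho_\gamma\propto\rho_m^{4/3}$. Put
$$
w=\frac{dp}{d\rho},\qquad \hat Q=\frac{L-W}F,\qquad X=\partial_\rho(W-L)=1+\tfrac12\kappa(3-w)+(\rho+p)(3w-1)f_{TT}.
$$
Differentiation gives
$$
F\mathcal R_Q=\tfrac12F+\hat Qf_{QQ}+(\rho+p)f_{QT},\qquad F\mathcal R_\rho=\hat Q(3w-1)f_{QT}+X,
$$
$$
\Psi_Q/F=\tfrac12F+\hat Qf_{QQ}-(\rho+p)f_{QT},\qquad \Psi_\rho/F=\hat Q(3w-1)f_{QT}-X .
$$
The Jacobian is therefore
$$
\Delta=\frac{\partial(\mathcal R,\Psi)}{\partial(Q,\rho)}=2\hat Q(\rho+p)(3w-1)f_{QT}^2-(F+2\hat Qf_{QQ})X.\tag{15}
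$$

We call a state *regular* if $F\Delta\neq0$. In GR, $\Delta=1$. Near a regular state, Eq. (10) determines $(Q,\rho)$, and the field equations are ordinary differential equations for $h_{ab}$, $F\sigma_{ab}$ and $\chi$.

**Dust and radiation with arbitrary exchange.** Here $\rho=\rho_m+\rho_\gamma$ and $p=\rho_\gamma/3$. The densities are any non-negative $C^1$ functions for which the field equations hold. We define
$$
E(\kappa)=\left(1+\tfrac32\kappa\right)\rho_m+\left(1+\tfrac43\kappa\right)\rho_\gamma .
$$
For constant $\kappa$, this is the effective energy density, and $W-E$ is the effective pressure. The null, weak and strong energy conditions then concern the combinations
$$
W=(1+\kappa)\left(\rho_m+\tfrac43\rho_\gamma\right),\qquad E,\qquad 3W-2E=\rho_m+\left(2+\tfrac43\kappa\right)\rho_\gamma .\tag{16}
$$
All three are positive for every nonzero mixture exactly when $\kappa>-2/3$.

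## IV. Dynamical system analysis

A *de Sitter state* is a flat FLRW solution with constant $H>0$, $\rho$ and $p$. Its values carry a star. By Eqs. (6) and (7), it is characterised by $W=0$ and $L=QF$ with $Q>0$. So either $\rho=0$, or $\kappa=-1$.

We measure the distance from such a state by
$$
d=|Q-Q_*|+|\rho-\rho_*|+\sigma^2+r .
$$
The state is *stable* if, for each $\epsilon>0$, all expanding solutions with sufficiently small $d(0)$ exist for $t\ge0$, obey $d<\epsilon$ and have $d\to0$. The required smallness must not depend on $B$.

A prime denotes the derivative with respect to $N=\ln a$. We also put $A=F+2Qf_{QQ}$.

### A. Barotropic fluid

The flat FLRW states form the curve $\mathcal C=\{\mathcal R=0,\ Q>0\}$ in the $(Q,\rho)$ plane. At its regular points, $\Psi=6\chi^2$ is a coordinate on $\mathcal C$.

**Theorem 1.** *Consider a regular de Sitter state of any $f(Q,T)$, with $p(\rho)$ smooth near $\rho_*$.*

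*(a) The state is stable in the family (4) if and only if*
$$
(\chi-\chi_*)\,W<0\tag{17}
$$
*at all other nearby points of $\mathcal C$ with $\rho\ge0$.*

*(b) Condition (17) holds if $\lambda<0$ and fails if $\lambda>0$, where*
$$
\lambda=-3+\frac{3\left[w+\frac12\kappa(3w-1)\right]\left[A+2(\rho+p)f_{QT}\right]}{\Delta}\tag{18}
$$
*is evaluated at the state. If $\lambda<0$, then $d=O(a^{-\delta})$ for every $\delta<\min(2,|\lambda|)$.*

*(c) In Bianchi I, the basin of a stable state contains each adjacent arc of $\mathcal C$ on which $FW\Delta\neq0$, with arbitrary shear.*

**Proof.** The term $\sigma^{ab}s_{ab}$ in Eq. (9) is not controlled by $d$, because the wave number in type VII$_0$ is arbitrary. We first remove it by a change of variables.

Use $(\Psi,r)$ as local coordinates on the $(Q,\rho)$ plane. Let $\Theta(\Psi,r)$ be the first integral of $d\Psi/dr=F^2$ that equals $\Psi$ at $r=0$. Then
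$$
d\Theta=\mu\,(d\Psi-F^2dr),\qquad \mu=1+O(r),\qquad \Psi-\Theta=F^2r+O(r^2).
$$
Define
$$
Z=6\chi^2-\Theta=F^2(\sigma^2+r)+O(r^2).
$$
Near the state, $Z\geq0$, and $d$ is comparable to $|\Theta-\Theta_*|+Z$.

Let $V(\Psi)$ be the value of $6FW$ on $\mathcal C$. Equations (12) and (13) give
$$
\Theta'=6\mu FW=V(\Theta)+O(Z),\tag{19}
$$
$$
Z'=-6F^2\sigma^2-2F^2r+6(1-\mu)FW\le-\left[2-C(|W|+r)\right]Z.\tag{20}
$$
The constants depend only on $f$ and $p(\rho)$.

(a) Since $\chi$ has the sign of $F$, condition (17) says that $V$ points towards $\Theta_*$. Suppose this holds. Choose $\eta$ small, and then $Z_0$ small, so that the box $|\Theta-\Theta_*|\le\eta$, $Z\le Z_0$ has two properties. First, $Z'\le-Z$ throughout the box. Second, the term $O(Z)$ does not change the sign of $\Theta'$ on the sides $|\Theta-\Theta_*|=\eta$. The box is then forward invariant.

If $\rho_*=0$, the right side of Eq. (11) vanishes along the line $\rho=0$. This line is therefore the level set $\Theta=\Theta_*$. Hence $W=O(|\Theta-\Theta_*|)$, and Eq. (19) shows that the line cannot be crossed. In this case we use the half box with $\rho\geq0$.

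In the box, $H$ and $\sigma^2$ are bounded and $H$ is bounded away from zero. So $h_{ab}$ cannot degenerate in finite time, the solution exists for all $t\geq0$, and $N\to\infty$. Thus $Z\to0$.

For any $\eta_1<\eta$, the term $O(Z)$ eventually becomes smaller than half the minimum of $|V|$ on $\eta_1\le|\Theta-\Theta_*|\le\eta$. The solution then enters the interval $|\Theta-\Theta_*|\le\eta_1$ and stays there. Since the box can be made arbitrarily small, the state is stable.

Conversely, flat FLRW solutions obey $\Psi'=V(\Psi)$. A solution starting at a point where (17) fails cannot move closer to $\Psi_*$, so it does not converge to the state.

(b) On $\mathcal C$, Eq. (11) gives
$$
dW=\left[w+\tfrac12\kappa(3w-1)\right]d\rho-\frac{d\Psi}{2F},\qquad\text{and}\qquad \frac{d\rho}{d\Psi}=\frac{\mathcal R_Q}{\Delta}.
$$
At the state, $W=0$ and $\hat Q=Q$. Hence $dV/d\Psi=6F\,dW/d\Psi$ equals the expression (18). The decay rate follows from Eqs. (19) and (20) by Gronwall's inequality.

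(c) In Bianchi I, $r=0$ and $s_{ab}=0$. Equations (13), (8) and (5) integrate to
$$
\ln a=\int\frac{d\Psi}{6FW},\qquad 6H^2=Q+\frac{\Sigma^2}{a^6F^2},
$$
with $\Sigma$ constant. Thus $H$ does not vanish, and the arc is traversed monotonically towards the state, whatever the value of $\Sigma$. ∎

The critical points are listed in Table I, where $D=Af_{TT}-2Qf_{QT}^2$.

**Table I.** Regular de Sitter states for arbitrary $f(Q,T)$.

| Critical point | Exists for | Eigenvalue $\lambda$ |
|---|---|---|
| $P_v$ (vacuum) | $\rho=0,\ f=2QF$ | $-\dfrac{6(1+w)(1+\kappa)}{2+(3-w)\kappa}$ |
| $P_m$ (matter supported) | $\rho>0,\ \kappa=-1,\ L=QF$ | Eq. (18); for dust, $-\dfrac{6\rho(D-f_{QT})}{A+2\rho D}$ |

- **Critical point $P_v$.** All second derivatives of $f$ cancel from the eigenvalue. At $\kappa=0$ we recover the value $-3(1+w)$ of $f(Q)$ gravity [10]. For dust, we recover one eigenvalue of the quadratic model in Ref. [6]. The other eigenvalue listed there is transverse to the Friedmann constraint, so it does not exclude the range $-2/3<\kappa<0$.

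- **Critical point $P_m$.** This point has no analogue in $f(Q)$ gravity. The density tends to a nonzero constant, and the stability depends on the second derivatives of $f$.

### B. Arbitrary energy exchange

Without an exchange law the equations are underdetermined. Stability then refers to bounds that hold on the whole future interval of existence of each solution.

**Theorem 2.** *Consider a vacuum de Sitter state with $F_*A_*\neq0$, and dust and radiation with arbitrary exchange.*

*(a) If $F_*<0$ and $\kappa_*>-2/3$, every expanding solution in the family (4) with small $d(0)$ satisfies*
$$
d(t)\le C\,d(0)\,\frac{a(0)^2}{a(t)^2}.
$$
*Both $C$ and the required smallness depend only on $f$.*

*(b) Let $\kappa_*\neq-1,-2/3$. Within flat FLRW, the state is stable for every exchange if and only if $\kappa_*>-2/3$ or $\kappa_*<-1$.*

**Proof.** At the state, $\mathcal R_Q=A/2F\ne0$. The constraint $\mathcal R=r$ therefore gives $Q-Q_*=O(\rho+r)$.

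At the state, the right side of Eq. (11) equals $-2F_*\,dE$, where $E=E(\kappa_*)$. Taylor's theorem and Eq. (10) give
$$
Y\equiv6\chi^2-\Psi_*=F_*^2(\sigma^2+r)-2F_*E+O(d^2).\tag{21}
$$

(a) Both leading terms are non-negative, and $Y$ is comparable to $d$. By Eqs. (12) and (16),
$$
Y'+2Y=2F_*\left[\rho_m+\left(2+\tfrac43\kappa_*\right)\rho_\gamma\right]-4F_*^2\sigma^2+O(d^2)\le CY^2 .
$$
If $Y(0)$ is small, then $Y$ decreases, so the solution stays in the neighbourhood where these estimates hold. Integration gives $Y\le2Y(0)\,a(0)^2/a^2$. No derivative of $\rho_m$ or $\rho_\gamma$ has been estimated, so the exchange law plays no role.

(b) Put $\sigma=r=0$. In either of the stated ranges, $E$ and $W$ have the same sign, and both are comparable in size to $\rho$. Hence $|Y|$ is comparable to $d$, and
$$
(\ln|Y|)'=-3W/E+O(\rho)\le-c<0 .
$$
For $-1<\kappa_*<-2/3$, Table I gives $\lambda>0$ for pure dust, and the state is unstable. ∎

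### C. Large initial data

**Theorem 3.** *Let $f$ be smooth for $Q\ge Q_1>0$ and $T\le0$. Suppose there are constants $c_1>0$, $\nu>1/2$ and $\kappa_1>-2/3$ such that*

*(i) $F\le-c_1Q^{\nu-1}$;*

*(ii) $\kappa\ge\kappa_1$;*

*(iii) $f-2QF<2(1+\kappa)|T|$ on the line $Q=Q_1$.*

*Consider any solution in the family (4) containing dust and radiation, with $H(0)>0$ and $Q(0)\geq Q_1$.*

*(a) For all later times, $Q>Q_1$, the quantities $Q,\rho,\sigma^2,r,H$ are bounded, and $H$ is bounded away from zero.*

*(b) Suppose $A\ne0$ at the vacuum de Sitter states. If the solution exists for all $t\ge0$, it converges to one of these states, with $d=O(a^{-2})$.*

*(c) If the mixture is barotropic with $p\in C^1$, and $\Delta$ stays bounded away from zero, the solution exists for all $t\geq0$.*

**Proof.** (a) Equations (5) and (6) give
$$
\tfrac12f-QF-(1+\kappa)\rho_m-\left(1+\tfrac43\kappa\right)\rho_\gamma=|F|\,r\ge0.\tag{22}
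$$
By (ii) and (iii), the left side is negative at $Q=Q_1$. Hence $Q>Q_1$ at all times.

At $T=0$, conditions (iii) and (i) give $-f(Q_1,0)>2c_1Q_1^\nu>c_1Q_1^\nu/\nu$. Integrating (i) in $Q$, and then (ii) in $T$, we obtain
$$
-f(Q,-\rho_m)\ge\frac{c_1}{\nu}Q^\nu+\kappa_1\rho_m .
$$
Therefore
$$
W-L\ge\frac{c_1}{2\nu}Q^\nu+E(\kappa_1)\geq c\,(Q^\nu+\rho)
$$
for some $c>0$. Equation (10) now yields
$$
6\chi^2=F^2\sigma^2+|F|(W-L)\ge F^2\sigma^2+c\,c_1\left(Q^{2\nu-1}+Q^{\nu-1}\rho\right).\tag{23}
$$

So $\chi$ is bounded away from zero and remains negative. By Eq. (7) it is non-decreasing, so $|\chi|\le|\chi(0)|$. As $2\nu>1$, Eq. (23) bounds $Q$, and then $\rho$.

It follows that $|F|$ is bounded above and away from zero. This bounds $\sigma^2$, and bounds $H=\chi/F$ on both sides. Finally, $\hat Q=(W-L)/|F|>0$, so $r=Q-\hat Q<Q$.

(b) Integration of Eq. (7) gives
$$
\int_0^\infty\left(W+|F|\sigma^2+\tfrac13|F|r\right)dt\le2|\chi(0)| .
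$$
Since $W\ge\rho/3$, there are times $t_j\to\infty$ at which $\rho$, $\sigma^2$ and $r$ tend to zero. Along a subsequence, $Q(t_j)\to Q_*$.

By Eq. (22), $f=2QF$ at $(Q_*,0)$, and (iii) gives $Q_*>Q_1$. This is a vacuum de Sitter state with $F_*<0$ and $\kappa_*>-2/3$. Theorem 2(a), applied from a sufficiently late $t_j$, proves the claim.

(c) On a bounded time interval, the bounds in (a) keep $h_{ab}$ and its inverse bounded. The equations are locally Lipschitz, and the inverse Jacobian of Eq. (10) is bounded. All variables therefore have bounded derivatives, and they converge at a finite endpoint.

Near $\rho=0$, Eq. (15) shows that $X\neq0$, and Eq. (14) gives $|\dot\rho|\le C\rho$. Thus $\rho$ cannot cross zero, and the solution continues. ∎

The rate $a^{-2}$ is optimal. Indeed, $|\sigma|=O(a^{-1})$ is integrable in time, so $a^{-2}h_{ab}$ tends to a positive definite limit. Types II and VI$_0$ have no flat invariant metric [15], so $a^2r$ tends to a positive constant in those types.

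## V. Cosmological models

The first two forms below are those of Ref. [5].

**Form I:** $f=\alpha Q^m+\beta T$, with $\alpha\ne0$, $m\neq0,\frac12$ and $\beta\ne-1$.

For dust and radiation in flat FLRW, Eq. (6) reads $\alpha(\frac12-m)Q^m=E(\beta)$. A de Sitter state would need $\rho=0$, which is impossible for $Q>0$. Further, Eq. (7) gives the deceleration parameter as
$$
1+q=\frac{3W}{2mE},\qquad\text{so that}\qquad |1+q|\ge\frac{3|1+\beta|}{|m|(2+3|\beta|)} .
$$
No solution approaches $q=-1$, whatever the exchange law.

The points $A_1$ and $E_1$ of Ref. [5] lie on the line $z+u=1$, where $z=(f-Q)/Q$ and $u=2-2F$. These two variables are not independent. In vacuum they satisfy $z+u-1=\alpha(1-2m)Q^{m-1}$, so no state with finite $Q>0$ lies on that line.

**Form II:** $f=\alpha Q+\beta T^2$.

There is no vacuum de Sitter state. A point $P_m$ requires
$$
2\beta\rho_m=1,\qquad \alpha Q=\tfrac23\rho_\gamma+\beta\rho_m^2 .
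$$
Hence $\beta>0$ and $F=\alpha>0$, so gravity is repulsive. In particular, there is no de Sitter state for $\alpha=-1$, the value used for the phase portrait in Ref. [5].

For dust with $\alpha,\beta>0$, the curve $\mathcal C$ is $\alpha Q=5\beta\rho^2-2\rho$ with $\rho>2/(5\beta)$. On it, $\Delta=\alpha(5\beta\rho-1)>0$. Table I gives $\lambda=-2$, in agreement with Ref. [6]. By Theorem 1, the state is stable in the family (4), and its basin contains all of $\mathcal C$.

Since $F$ is constant, Eq. (2) is the Einstein equation with a modified fluid, an equivalence known for trace couplings [16]. This fluid has pressure $\frac12\beta\rho^2$ and density $\rho-\frac52\beta\rho^2$. Its squared sound speed at $P_m$ is $-1/3$, so the homogeneous attractor has a gradient instability.

**Form III:** We now take
$$
f=-\alpha_1Q^n-\alpha_2Q^m+\beta T\left(\frac{Q_*}{Q}\right)^k,\qquad \alpha_1,\alpha_2>0,\quad 0\le m<\tfrac12<n,\quad k\geq0,
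$$
where
$$
Q_*^{\,n-m}=\frac{\alpha_2(1-2m)}{\alpha_1(2n-1)}
$$
locates the unique vacuum de Sitter state. The model of Ref. [8] is the case $m=k=0$. For $m>0$ there is no constant term, and for $k>0$ and $\beta\neq0$ the coupling is nonminimal.

Here $\kappa=\beta(Q_*/Q)^k$, and Eq. (22) becomes
$$
\alpha_1(2n-1)Q^n-\alpha_2(1-2m)Q^m=\left[2+(3+2k)\kappa\right]\rho_m+\left(2+\tfrac83\kappa\right)\rho_\gamma+2|F|r .\tag{24}
$$
Assume that either $k=0$ and $\beta>-2/3$, or $k>0$ and $-2/(3+2k)<\beta\le0$. Then $F\le-\alpha_1nQ^{n-1}$. Conditions (i)–(iii) hold with $\nu=n$ and any $Q_1$ slightly below $Q_*$.

Solutions with $Q(0)\ge Q_*$ therefore keep $Q\ge Q_*$. For $k=0$, Eq. (24) shows that every state satisfies this inequality.

It remains to check regularity for barotropic mixtures with $0\le w\le\frac13$. For $k=0$, we have $X>0$ and
$$
A\le-(n-m)\,\alpha_1(2n-1)\,Q^{n-1}.
$$
Since $0<\hat Q\le Q$, the factor $F+2\hat Qf_{QQ}$ is a convex combination of $F$ and $A$. Hence $\Delta\ge c\,Q^{n-1}$. For $k>0$, Eq. (24) gives $\rho\le CQ^n$. The coupling then changes $\Delta$ by $O(\beta Q^{n-1})$, and the lower bound persists for small $|\beta|$.

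Consequently, for $k=0$ and $\beta>-2/3$, every expanding solution of this kind in the family (4) exists for all future times and converges to de Sitter space. The initial shear, curvature and density may be arbitrarily large. The same holds on $Q\geq Q_*$ for $k>0$ and small $\beta\leq0$. For $-1<\beta<-2/3$, the de Sitter state is unstable.

## VI. Results and Discussions

We have replaced the case by case linear analysis of de Sitter points in $f(Q,T)$ gravity with nonlinear results for general $f$. For a barotropic fluid, the sign condition (17) decides the stability of every regular de Sitter state, even when the eigenvalue vanishes. Shear and the spatial curvature of types II, VI$_0$ and VII$_0$ add no instability.

At a vacuum state with attractive gravity, the single inequality $\kappa_*>-2/3$ gives stability for every exchange of energy between dust and radiation. Theorem 3 extends this to large data without any sign condition on the second derivatives of $f$. Table II collects the consequences for the three forms.

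**Table II.** Late time behaviour of the models.

| Model | de Sitter state | Behaviour |
|---|---|---|
| Form I | None | $q$ stays away from $-1$ in flat FLRW |
| Form II, $\alpha<0$ | None | No de Sitter attractor |
| Form II, $\alpha,\beta>0$, dust | $P_m$ | Homogeneous attractor with repulsive gravity and a gradient instability |
| Form III, $k=0$, $\beta>-2/3$ | $P_v$ | Global attractor in types I, II, VI$_0$, VII$_0$ |
| Form III, $k>0$, small $\beta\le0$ | $P_v$ | Global attractor on $Q\ge Q_*$ in the same types |
| Form III, $-1<\beta<-2/3$ | $P_v$ | Unstable for dust |

These results concern homogeneous solutions with $\mathcal L_m=p$ and the connection fixed in the coincident gauge. They do not cover singular states or the remaining Bianchi types. They also do not establish stability under inhomogeneous perturbations or perturbations of the connection, where strong coupling and ghosts are known to arise already in $f(Q)$ gravity [17]. The criteria found here are therefore conditions that a viable model must meet, to be combined with a study of those perturbations.
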